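# Two critical exponents for a viscous, heat-conducting gas cloud in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the full compressible Navier–Stokes equations on $\mathbb R^3$ with vacuum at infinity, when the viscosities and the heat conductivity are proportional to $\theta^\nu$. We show that the existence of finite-mass solutions with bounded entropy is governed by $\delta=(\gamma-1)\nu$. For a monatomic gas, none exists on any time interval if $\delta\le 1/3$. If $1/3<\delta\le 2/3$, such solutions exist locally, but none is global. If $\delta>2/3$, global solutions exist, with no symmetry assumption. We also find the sharp decay rate of the density for propagation of bounded entropy, answering a question of Duan, Xin and Zhu, and we obtain matching upper and lower lifespan bounds.

## 1. Introduction

Write $\dot f=\partial_tf+u\cdot\nabla f$. On $\mathbb R^3$ we consider

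$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho\dot u+\nabla(\rho\theta)=\operatorname{div}\big(\theta^\nu\mathbb Q(\nabla u)\big),\\
&c_v\rho\dot\theta+\rho\theta\operatorname{div}u=\theta^\nu\mathbb Q(\nabla u):\nabla u+\kappa\operatorname{div}(\theta^\nu\nabla\theta),
\end{aligned}\tag{1}
$$

where $\mathbb Q(Z)=\alpha(Z+Z^\top)+\beta(\operatorname{tr}Z)I$ and

$$\alpha,\kappa>0,\qquad 2\alpha+3\beta\ge0,\qquad \nu\ge0,\qquad \gamma>1,\qquad c_v=\frac1{\gamma-1}.$$

Put

$$\delta=(\gamma-1)\nu,\qquad K=\kappa/c_v,\qquad \sigma=\log\theta-(\gamma-1)\log\rho .$$

The specific entropy is $c_v\sigma$.

For a monatomic gas, the Chapman–Enskog expansion gives (1) with $\gamma=5/3$ and $2\alpha+3\beta=0$. Hard spheres have $\nu=1/2$, hard potentials $1/2<\nu<1$, Maxwell molecules $\nu=1$, and soft potentials $\nu>1$.

### 1.1 Previous results

**Local theory.** Duan, Xin and Zhu constructed local solutions with bounded entropy and far-field vacuum, first for $\kappa=0$ [1] and then for $\kappa>0$ [2]. See [3] for two dimensions. The theorem in [2] requires $0<\delta<1$ and $\gamma+\delta\le2$. Its examples $\rho_0=\langle x\rangle^{-k}$ have $k<\frac{2}{3(1-\delta)}$.

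**Loss of the entropy bound.** For $\nu=0$, Li and Xin proved that bounded entropy propagates in $\mathbb R^3$ for suitable data with $k\le2$ [4]. In one dimension they proved that the bound is lost instantly if $k>2$ [5]. A remark following the main theorem of [2] asks whether this happens for the degenerate system (1). Related non-existence results concern compactly supported densities [6] and symmetric free boundaries [7].

**Breakdown.** The theorems of Xin and Xin–Yan [8] require $\kappa=0$ and a region of vacuum. Rozanova's theorem [9] is conditional on the behaviour of the entropy along particle paths. Implosion is known for specially constructed data, for the constant-coefficient full system [10] and the degenerate isentropic system [11]. For (1), the paper [2] excludes global solutions that have nonzero momentum and satisfy $\|u(t)\|_\infty\to0$.

**Global existence.** For $\nu=0$, Wen and Zhu [12] obtained global solutions of small mass, without control of the entropy. For the isentropic system with viscosity $\rho^\delta$, Xin and Zhu [13] obtained global expanding solutions when $\delta>1$. Recent results such as [14, 15] are isentropic and spherically symmetric. To my knowledge, no global solution of (1) with $\nu>0$, finite mass and bounded entropy was known, and it was not known whether one can exist.

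### 1.2 Definitions

Let $\langle x\rangle=(1+|x|^2)^{1/2}$ and $A_R=\{R<|x|<2R\}$.

A **solution on $[0,T)$** is a triple $(\rho,u,\theta)$ that is continuous on $[0,T)\times\mathbb R^3$, has $\rho,\theta>0$, solves (1) classically for $t>0$, and satisfies $\int_0^\tau\|\nabla u\|_\infty\,dt<\infty$ for every $\tau<T$. A solution is called:

- **entropy-bounded** if $\sigma$ is bounded on $[0,\tau]\times\mathbb R^3$ for every $\tau<T$;
- a **cloud** if $\rho_0$ is bounded, $\int\rho_0(1+\log\langle x\rangle+|\sigma_0|)<\infty$, and
$$E(t):=\int\rho\big(\tfrac12|u|^2+c_v\theta\big)\le E(0)<\infty;$$
- **isolated** if, for every $\tau<T$,
$$\lim_{R\to\infty}R^{-2}\int_0^\tau\!\!\int_{A_R}\theta^{1+\nu}\,dx\,dt=0.\tag{2}$$

A steady heat flux to zero temperature at infinity has $\theta^{1+\nu}\sim c/|x|$. Thus (2) says, in an averaged sense, that the temperature vanishes at infinity and no heat leaks there.

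If $(\gamma-1)(1+\nu)\ge1/3$, *every entropy-bounded cloud is isolated*. Indeed, $\rho$ is bounded on $[0,\tau]\times\mathbb R^3$, so $\theta^{1+\nu}\le C\rho^{1/3}$. By Hölder's inequality, $R^{-2}\int_{A_R}\rho^{1/3}\le C(\int_{A_R}\rho)^{1/3}$, and (2) follows by dominated convergence.

### 1.3 Results

**Theorem 1 (instantaneous loss of the entropy bound).** *Let $0\le\delta<1$, and let $k$ satisfy $k(1-\delta)\ge2$ and $k(\gamma-1)(1+\nu)>1$. Suppose that $\sigma_0$ is bounded and*
$$R^{-3}\int_{A_R}\rho_0=o(R^{-k})\qquad(R\to\infty).$$
*Then every solution on $[0,T)$ satisfies $\sup_{[0,\tau]\times\mathbb R^3}\sigma=+\infty$ for every $\tau\in(0,T)$.*

For a cloud, define
$$M=\int\rho_0,\qquad \Sigma_0=\frac1M\int\rho_0\sigma_0,\qquad V=\Big(\frac{2E(0)}M\Big)^{1/2},\qquad \theta_*=\frac{E(0)}{c_vM}.$$
Fix $\ell>0$ so large that $\int\rho_0\log(1+|x|/\ell)\le M$.

**Theorem 2 (breakdown for all data).** *Let $\nu>0$. Every isolated cloud on $[0,T)$ satisfies*
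$$KM^{\delta-1}e^{\nu\Sigma_0}\int_0^T(\ell+Vt)^{1-3\delta}dt\le\frac\nu4e^{10(\delta-1/3)}\qquad\text{if }\delta\ge\tfrac13,\tag{3}$$
$$KM^{-2/3}e^{\nu\Sigma_0}\big(e^{\Sigma_0}/\theta_*\big)^{c_v(1/3-\delta)}\,T\le\frac\nu4\qquad\text{if }\delta<\tfrac13.\tag{4}$$
*In particular, no isolated cloud is global when $\delta\le2/3$.*

Replacing $(\rho_0,u_0,\theta_0)$ by $(\varepsilon\rho_0,u_0,\theta_0)$ multiplies the left sides of (3) and (4) by $1/\varepsilon$. So for every $\nu>0$, such data have $T=O(\varepsilon)$ as $\varepsilon\to0$.

Let $\mathcal B$ be the Fréchet space of smooth functions $U$ on $\mathbb R^3$ for which all the norms
$$\|U\|_{(N)}=\sum_{|\mu|\le N}\|\langle x\rangle^{|\mu|}\partial^\mu U\|_\infty$$
are finite. We consider data
$$\rho_0=\langle x\rangle^{-k}e^{r_0},\qquad u_0=Hx+\langle x\rangle^{-m}z_0,\qquad\theta_0=\langle x\rangle^{-2m}e^{q_0},\tag{5}$$
where $U_0=(r_0,z_0,q_0)\in\mathcal B$ is arbitrary and
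$$H,k,m\ge0,\qquad k-2m\nu\le2.\tag{6}$$
The initial entropy is bounded exactly when $2m=k(\gamma-1)$. In that case (6) reads $k(1-\delta)\le2$. Set
$$a=1+Ht,\qquad b=\tfrac32(\gamma-1),\qquad y=x/a.$$

**Theorem 3 (existence).** *Assume (5) and (6). If $H>0$, assume also that $\gamma\le5/3$ and $2\alpha+3\beta=0$. There is $\tau_0>0$, depending only on $\gamma,\nu,\alpha,\beta,\kappa,k,m$ and a bound for $\|U_0\|_{(6)}$, with the following property. If $T\in(0,\infty]$ and*
$$\int_0^T\big(a^{-1-b}+a^{1-3\delta}\big)dt\le\tau_0,\tag{7}$$
*then (1) has a smooth solution on $[0,T)$ with data (5), of the form*
$$\rho=a^{-3}\langle y\rangle^{-k}e^{r},\qquad u=Hy+a^{-b}\langle y\rangle^{-m}z,\qquad\theta=a^{-2b}\langle y\rangle^{-2m}e^{q},\tag{8}$$
*where $U=(r,z,q)(t,y)$ is bounded in $\mathcal B$ on $[0,T)$. Moreover:*

1. *The solution is unique among those for which $U$ is bounded in $\mathcal B$ locally in time.*
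2. *If $2m=k(\gamma-1)$, then $\sigma$ is bounded on all of $[0,T)\times\mathbb R^3$.*
3. *If $k>5$, or if $H=0$ and $k>3$, then every solution in the uniqueness class is an isolated cloud and conserves energy.*

These theorems have three sharp consequences.

**Corollary A (the two critical exponents).** *Let $4/3\le\gamma\le5/3$, $\nu>0$ and $2\alpha+3\beta=0$. Then:*

| Range | Monatomic gas | Entropy-bounded clouds |
|---|---|---|
| $\delta\le\frac13$ | $\nu\le\frac12$ | do not exist on any time interval |
| $\frac13<\delta\le\frac23$ | $\frac12<\nu\le1$ | exist locally, but none is global |
| $\delta>\frac23$ | $\nu>1$ | global ones exist |

*Proof.* The first row is Theorem 1 with $k=3$.

For the second row, apply Theorem 3 with $H=0$, $k=2/(1-\delta)>3$ and $2m=k(\gamma-1)$. Since entropy-bounded clouds are isolated, Theorem 2 shows that none is global.

For the third row, take $5<k\le6$, $2m=k(\gamma-1)$ and any $U_0\in\mathcal B$. With $T=\infty$, the integral in (7) equals $H^{-1}\big(b^{-1}+(3\delta-2)^{-1}\big)$. This is at most $\tau_0$ for all large $H$. ∎

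**Corollary B (the critical decay rate).** *Let $0\le\delta<1$ and $2\gamma+3\delta\ge3$. Data (5) with $H=0$, $k\ge 0$ and $2m=k(\gamma-1)$ admit a local entropy-bounded solution if and only if $k\le k_*:=2/(1-\delta)$.*

*Proof.* Existence is Theorem 3. The hypothesis $2\gamma+3\delta\ge3$ is equivalent to $k_*(\gamma-1)(1+\nu)\ge1$. So if $k>k_*$, Theorem 1 applies with any exponent in $(k_*,k)$. ∎

This answers the question in [2]. For $\nu=0$ and $\gamma\ge3/2$, it also shows that the rate $2$ in [4] is sharp in three dimensions.

**Corollary C (sharp lifespans).** *Let $\gamma\le5/3$, $2\alpha+3\beta=0$ and $k>5$. Fix $m$ satisfying (6) and $U_0\in\mathcal B$. Let $T_H$ be the maximal existence time in the uniqueness class of Theorem 3. As $H\to\infty$,*
$$T_H\asymp H^{\frac{3\delta-1}{2-3\delta}}\quad\text{if }\tfrac13\le\delta<\tfrac23,\qquad\qquad \log T_H\asymp H\quad\text{if }\delta=\tfrac23.$$
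*If $\delta>2/3$, then $T_H=\infty$ for all large $H$.*

*Proof.* The last statement follows from (7) as above. Let $1/3\le\delta\le2/3$. For large $H$ we have $\int_0^\infty a^{-1-b}dt\le\tau_0/2$ and $V\le CH$, while $M,\Sigma_0,\ell$ do not depend on $H$. Hence (7) and (3) give
$$\tau_0/2\le\int_0^{T_H}(1+Ht)^{1-3\delta}dt\le C.$$
Evaluating the integral gives the claim. ∎

**Scope.** Theorem 2 does not say whether smoothness, the energy inequality or (2) fails first. Some condition at infinity is necessary: when $2\alpha+3\beta=0$, the classical Gaussian flows with spatially constant temperature are global clouds. Theorem 3 uses smoother data than [2], and its global solutions have finite energy but linearly growing velocity. I do not decide whether global clouds with decaying velocity exist for $\delta>2/3$.

### 1.4 Ideas and credit

The key idea comes from [1]: divide by $\rho$, and use the entropy to combine the two degeneracies into the single singular diffusivity
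$$\theta^\nu/\rho=\rho^{\delta-1}e^{\nu\sigma}.$$
We compare this diffusivity with the geometry of the cloud. Requiring it to be $O(|x|^2)$ is compatible with finite mass and bounded entropy only for $\delta>1/3$. In a cloud of radius $t$ it gives the diffusion rate $t^{1-3\delta}$, which is integrable only for $\delta>2/3$.

Stabilisation by expansion is due to Serre and Grassin [16], and was used for viscous flows in [13]. We also use Moser's logarithmic test function, a differential inequality of Saint-Venant type, and Kato's uniformly local norms. Theorem 2 is reminiscent of the finite-time disappearance of interfaces found by Kamin and Kersner [17] for diffusion in a fixed medium.

### 1.5 Two elementary facts

Since $\mathbb Q(Z):Z\ge0$, system (1) implies
$$\partial_t(\rho\sigma)+\operatorname{div}(\rho\sigma u)=\rho\dot\sigma\ge K\theta^{-1}\operatorname{div}(\theta^\nu\nabla\theta).\tag{9}$$
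Put $L(t)=|u(t,0)|+3\|\nabla u(t)\|_\infty$ and $\lambda(t)=\int_0^tL$. Then
$$|\operatorname{div}u|\le L,\qquad |u|\le L|x|\quad\text{for }|x|\ge1.\tag{10}$$
Integrations from $t=0$ are justified by starting at a positive time and passing to the limit. Auxiliary notation is local to each section.

## 2. Proof of Theorem 1

Suppose that $\sigma\le\bar\sigma$ on $[0,\tau]\times\mathbb R^3$. Decrease $\tau$ so that $\lambda(\tau)\le1/4$.

**Step 1: a test function.** For $s\ge1$ define
$$\psi(t,\xi)=e^{-2\lambda(t)}\big(1-2\lambda(t)-\xi^2\big)_+^3,\qquad\phi_s(t,x)=|x|^{-1}\psi(t,\log|x|-s).$$
Direct differentiation gives $\psi_t+L|\psi_\xi|\le-2L\psi$. By (10),
$$\dot\phi_s\le-L\phi_s.\tag{11}$$

**Step 2: a logarithmic estimate.** Set
$$w=(1+\nu)\log\theta,\qquad W=\rho^{1-\delta}\int_\sigma^{\bar\sigma}e^{-\nu\varsigma}\,d\varsigma\ge0.$$
Since $\rho^{-\delta}e^{-\nu\sigma}=\theta^{-\nu}$, inequality (9) gives
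$$\partial_tW+\operatorname{div}(Wu)-\delta W\operatorname{div}u=-\rho\theta^{-\nu}\dot\sigma\le-\frac K{1+\nu}\big(\Delta w+|\nabla w|^2\big).$$
Multiply by $\phi_s$ and integrate. By (10) and (11), $\dot\phi_s+\delta\phi_s\operatorname{div}u\le0$. Also $W(\tau)\ge0$ and $W(0)\le C\rho_0^{1-\delta}$. Hence, by Hölder's inequality, as $s\to\infty$,
$$\int_0^\tau\!\!\int\big(w\Delta\phi_s+\phi_s|\nabla w|^2\big)\le C\int\rho_0^{1-\delta}\phi_s(0)=o\big(e^{(2-k(1-\delta))s}\big)=o(1).\tag{12}$$

**Step 3: the temperature cannot decay fast.** Write $x=e^\xi\omega$ with $\omega\in S^2$. Let $\mathsf A_s$ denote the average with respect to the measure $\psi(t,\xi-s)\,dt\,d\xi\,d\omega$ on $[0,\tau]\times\mathbb R\times S^2$. The total mass of this measure does not depend on $s$.

The function $f(s)=\mathsf A_s[w]$ is $C^2$, and $f'=\mathsf A_s[w_\xi]$. We have
$$\Delta\phi_s=|x|^{-3}(\psi_{\xi\xi}-\psi_\xi),\qquad|\nabla w|^2\ge|x|^{-2}w_\xi^2.$$
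Therefore (12) and Jensen's inequality give
$$f''+f'+(f')^2\le o(1).$$

Fix $\varepsilon>0$. For large $s$, wherever $f'\le-1-\varepsilon$ we obtain
$$f''\le-\frac{\varepsilon}{2(1+\varepsilon)}(f')^2.$$
If $f'\le-1-\varepsilon$ at one such point, then $f'$ would reach $-\infty$ at a finite value of $s$. This is impossible, so
$$\liminf_{s\to\infty}f(s)/s\ge-1.\tag{13}$$

**Step 4: the contradiction.** By (11) and the continuity equation,
$$\int\rho\phi_s(t)\le\int\rho_0\phi_s(0)\le Ce^{(2-k)s}.$$
Thus $\mathsf A_s[\rho]\le Ce^{-ks}$. Since $\log\theta\le\bar\sigma+(\gamma-1)\log\rho$, Jensen's inequality gives
$$f(s)\le C-k(\gamma-1)(1+\nu)\,s.$$
This contradicts (13). ∎

## 3. Proof of Theorem 2

Write $[\varphi]_t=M^{-1}\int\rho\varphi\,dx$ for the mass average at time $t$. Put
$$A=[\log\theta]_t,\qquad B=[-\log\rho]_t,\qquad\Sigma=[\sigma]_t=A+(\gamma-1)B.$$

**Lemma 4.** *The averages $A$ and $B$ are well defined in $[-\infty,\infty)$, and*
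$$A\le\log\theta_*,\qquad B\le10+\log\frac{(\ell+Vt)^3}{M}.\tag{14}$$
*Moreover, $\sup_{t\le\tau}\int\rho\sigma_+<\infty$ for every $\tau<T$.*

*Proof.* We have $(\log\theta)_+\le\theta$ and $[\theta]_t\le\theta_*$. Jensen's inequality gives the bound for $A$.

The density $\rho(t)$ is the push-forward of $\rho_0$ by the flow $X(t,\cdot)$ of $u$. By the energy inequality,
$$\int\rho_0|X(t,x)-x|\,dx\le\int_0^t\!\!\int\rho|u|\le MVt.$$
Let $d=\ell+Vt$. Since $\log(1+|X|/d)\le\log(1+|x|/\ell)+|X-x|/d$, we get
$$[\log(1+|x|/d)]_t\le2.$$
The function $\Gamma=d^{-3}(1+|x|/d)^{-4}$ has integral $4\pi/3$, and
$$-\log\rho=\log(\Gamma/\rho)+3\log d+4\log(1+|x|/d).$$
Because $(\log(\Gamma/\rho))_+\le\Gamma/\rho$, the integral $\int\rho(-\log\rho)_+$ is bounded locally in time. Finally, Jensen's inequality gives $[\log(\Gamma/\rho)]_t\le\log(4\pi/(3M))$, and $8+\log(4\pi/3)<10$. ∎

The next lemma shows that if no heat escapes to infinity, then no entropy escapes either. This needs proof, because the entropy flux is the heat flux divided by $\theta$, and $\theta$ vanishes at infinity.

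**Lemma 5.** *For every $\tau\in(0,T)$, the number $\Sigma(\tau)$ is finite, and*
$$\Sigma(\tau)\ge\Sigma_0+\frac{4K}{\nu^2M}\int_0^\tau\|\theta^\nu\|_{L^3}\,dt.\tag{15}$$

*Proof.* **Step 1: localisation.** Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For $s>\lambda(\tau)$ put
$$\chi_s=\chi(\log|x|+\lambda(t)-s),\qquad\psi_s=\partial_s\chi_s\ge0.$$
The function $\psi_s$ is supported in $\Omega_s=\{e^{s-\lambda(\tau)}\le|x|\le e^{s+1}\}$. By (10),
$$-2L\psi_s\le\dot\chi_s\le0.$$
With integrals over $(0,\tau)\times\mathbb R^3$, define
$$P(s)=\nu\iint\chi_s\theta^{\nu-2}|\nabla\theta|^2,\qquad G(s)=\iint\frac{\theta^\nu\psi_s}{|x|^2}>0,\qquad J(s)=-\iint\theta^\nu\Delta\chi_s.$$
The right side of (9) equals $\frac K\nu\big(\Delta\theta^\nu+\nu\theta^{\nu-2}|\nabla\theta|^2\big)$. Testing (9) with $\chi_s$ therefore gives
$$\frac K\nu(P-J)\le\Big(\int\rho\sigma\chi_s\Big)\Big|_{t=0}^{t=\tau}+C\int_0^\tau L\int_{\Omega_s}\rho\sigma_+.$$
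In particular, $P$ is finite, and hence $C^1$. By Lemma 4 and dominated convergence, the last term tends to zero as $s\to\infty$. Applying monotone convergence to the positive and negative parts of $\sigma$, we obtain
$$\limsup_{s\to\infty}(P-J)\le I:=\frac{\nu M}K\big(\Sigma(\tau)-\Sigma_0\big)\in[-\infty,\infty).\tag{16}$$

**Step 2: removing the flux $J$.** We have
$$J=G-G',\qquad J^2\le\nu GP'.\tag{17}$$
The identity follows from $\Delta\chi_s=|x|^{-2}(\chi''+\chi')$. The inequality follows from $J=\iint\nabla\theta^\nu\cdot\nabla\chi_s$ and Cauchy–Schwarz.

We claim that $P(\infty)\le I$. Otherwise choose a real number $I'$ with $I<I'<P(\infty)$, and set $N=P-I'$. By (16), $0<N\le J$ for all large $s$.

Put $F=e^{-s}G$, so that $F'=-e^{-s}J$. By (17), for large $s$,
$$\frac{N'}N\ge\frac{J^2}{\nu GN}\ge\frac J{\nu G}=-\frac{F'}{\nu F}.$$
Thus $NF^{1/\nu}$ is nondecreasing, and so is bounded below by some $c>0$. Consequently
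$$-F^{1/\nu}F'=e^{-s}JF^{1/\nu}\ge ce^{-s}.$$
Integrating from $s$ to infinity gives $F(s)^{1+1/\nu}\ge ce^{-s}$.

On the other hand, the measure $e^{-s}|x|^{-2}\psi_s\,dx\,dt$ has bounded total mass, and its density is at most $Ce^{-3s}$. The set $\Omega_s$ is covered by a bounded number of annuli $A_R$ with $R\asymp e^s$. Hölder's inequality and (2) give
$$F(s)^{1+1/\nu}\le Ce^{-3s}\int_0^\tau\!\!\int_{\Omega_s}\theta^{1+\nu}=o(e^{-s}).$$
This contradiction proves the claim. Hence $\Sigma(\tau)$ is finite, and
$$M\big(\Sigma(\tau)-\Sigma_0\big)\ge\frac{4K}{\nu^2}\int_0^\tau\|\nabla\theta^{\nu/2}\|_{L^2}^2\,dt.$$

**Step 3: Sobolev's inequality.** For almost every $t$ we have $\nabla\theta^{\nu/2}\in L^2$. So there is a constant $c(t)$ with
$$\|\theta^{\nu/2}-c(t)\|_{L^6}\le\|\nabla\theta^{\nu/2}\|_{L^2}.$$
Here we use that the sharp Sobolev constant in $\mathbb R^3$ is less than one.

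The mean of $\theta^{\nu/2}$ over $A_R$ tends to $c(t)$, so $c(t)\ge0$. By (2) and Hölder's inequality, the time integral of this mean tends to zero. Fatou's lemma gives $c(t)=0$ for almost every $t$. Since $\|\theta^{\nu/2}\|_{L^6}^2=\|\theta^\nu\|_{L^3}$, (15) follows. ∎

**End of the proof of Theorem 2.** By Lemmas 4 and 5, both $A$ and $B$ are finite. Jensen's inequality gives
$$\frac1M\int\theta^{3\nu}=\Big[\frac{\theta^{3\nu}}\rho\Big]_t\ge e^{3\nu A+B}=e^{3\nu\Sigma+(1-3\delta)B}.$$
Let $Y(\tau)$ be the right side of (15). It is locally absolutely continuous, and $\Sigma\ge Y$. Therefore, almost everywhere,
$$-\frac d{dt}e^{-\nu Y}=\frac{4K}{\nu M}e^{-\nu Y}\|\theta^\nu\|_{L^3}\ge\frac{4K}\nu M^{-2/3}e^{(1/3-\delta)B}.$$
Integration yields
$$KM^{-2/3}e^{\nu\Sigma_0}\int_0^Te^{(1/3-\delta)B(t)}\,dt\le\frac\nu4.$$
If $\delta\ge1/3$, the upper bound for $B$ in (14) gives (3). If $\delta<1/3$, the lower bound
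$$B=c_v(\Sigma-A)\ge c_v(\Sigma_0-\log\theta_*)$$
gives (4). ∎

## 4. Proof of Theorem 3

Repeated indices are summed. The constants in §§4.1–4.4 do not depend on $H$ or $T$.

### 4.1 Reformulation

Put
$$\Lambda=\langle y\rangle,\qquad D_i=\Lambda\partial_{y_i},\qquad n=\nabla_y\Lambda.$$
Then $D_i\Lambda^p=pn_i\Lambda^p$ and $[D_i,D_j]=n_iD_j-n_jD_i$. Define
$$f=a^{-1-b},\qquad g=a^{1-3\delta},\qquad d=(1-b)H/a,\qquad\omega=\Lambda^{(k-2m\nu-2)/2},$$
$$\Theta=a^{-b}\Lambda^{-m},\qquad\xi=\frac\Theta{a\Lambda}=f\Lambda^{-1-m},\qquad Z_{ij}=D_jz_i-mn_jz_i,\qquad Y=Dq-2mn.$$
Our hypotheses give
$$d\ge0,\qquad0<\omega\le1,\qquad H\,\mathbb Q(I)=0.$$

Under the ansatz (8), $\partial_{x_i}=(a\Lambda)^{-1}D_i$. The material derivative becomes $\partial_t+\xi z\cdot D$, with $\partial_t$ taken at fixed $y$. Direct calculation gives
$$\nabla_xu=\frac HaI+\xi Z,\qquad\dot u=\Theta(\partial_tz+dz+\xi Zz),$$
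$$\mathbb Q(\nabla_xu)=\xi\,\mathbb Q(Z),\qquad\mathbb Q(\nabla_xu):\nabla_xu=\xi^2\,\mathbb Q(Z):Z.$$
Since $2b\nu=3\delta$, the rescaled diffusivity is
$$\frac{\theta^\nu}{\rho\,(a\Lambda)^2}=g\omega^2e^{\nu q-r}.$$

Divide the three equations of (1) by $\rho$, $\rho\Theta$ and $\rho\theta$ respectively. The terms $3H/a$ cancel in the first equation. They also cancel in the third, because $2bc_v=3$. So (1) is equivalent to

$$
\begin{aligned}
&\partial_tr+\xi\big[z\cdot(Dr-kn)+\operatorname{tr}Z\big]=0,\\[2pt]
&\partial_tz_i+dz_i+\xi\big[Z_{ij}z_j+e^q(D_ir-kn_i+Y_i)\big]\\
&\qquad=g\omega^2e^{\nu q-r}\big[D_j+\nu Y_j-(m+1)n_j\big]\mathbb Q_{ij}(Z),\\[2pt]
&c_v\partial_tq+\xi\big[c_v\,z\cdot Y+\operatorname{tr}Z\big]\\
&\qquad=g\omega^2e^{\nu q-r}\Big(\kappa\big[D_j+(1+\nu)Y_j-n_j\big]Y_j+e^{-q}\,\mathbb Q(Z):Z\Big).
\end{aligned}\tag{18}
$$

Write $v=(z,q)$ and $\Pi U=(0,z,0)$, and let
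$$\mathcal Lv=\big(\alpha D_jD_jz_i+(\alpha+\beta)D_iD_jz_j,\ KD_jD_jq\big).$$
Then (18) is the case $\eta=0$ of
$$\partial_tU+d\,\Pi U+f\big(A_jD_jU+F\big)=\Big(\eta fD_jD_jr,\ \ g\omega^2\big(e^{\nu q-r}\mathcal Lv+G\big)\Big).\tag{19}$$

We need only two structural facts.

**(S1)** The entries of $A_j$ and $F$ are polynomials in $n,\Lambda^{-1-m},z,e^q$. The entries of $G$ are polynomials in $n,Dn,z,e^{-q},e^{\nu q-r},Dv$. In particular, $G$ contains no derivative of $r$.

**(S2)** With $S=\operatorname{diag}(1,e^{-q}I_3,c_v)$, the matrices
$$SA_j=\Lambda^{-1-m}\begin{pmatrix}z_j&\mathbf e_j^\top&0\\ \mathbf e_j&e^{-q}z_jI_3&\mathbf e_j\\0&\mathbf e_j^\top&c_vz_j\end{pmatrix}$$
are symmetric. Here $\mathbf e_j$ is the $j$-th coordinate vector.

### 4.2 Approximate solutions

Let $\zeta\in C_c^\infty(B_2)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. For $R\ge1$ put $\zeta_R=\zeta(\cdot/R)$. Regard $[-3R,3R]^3$ as a torus, and on it define
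$$\Lambda_R=\zeta_R\langle y\rangle+(1-\zeta_R)R.$$
Uniformly in $R$,
$$\Lambda_R\ge1,\qquad\Lambda_R\asymp\langle y\rangle,\qquad|\partial^\mu\Lambda_R|\le C_\mu\Lambda_R^{1-|\mu|}.\tag{20}$$
In (19), replace $\Lambda$ by $\Lambda_R$ everywhere, including in $D$, $n$ and $\omega$. Take $\eta=1/R$ and initial data $\zeta_RU_0$.

The result is a quasilinear, strongly parabolic system on a torus, with symmetric positive definite principal symbol. We use the standard local theorem for such systems [18, Ch. 15, §7]: smooth data give a smooth solution for a short time, and this solution continues as long as its Sobolev norms remain bounded.

We now estimate this solution independently of $R$, and drop the subscript on $\Lambda_R$. For a word $D^I=D_{i_1}\cdots D_{i_l}$ write $|I|=l$, and set
$$|U|_N=\sum_{|I|\le N}\|D^IU\|_\infty.$$
By (20),
$$|D^In|\le C_I,\qquad|D^I\Lambda^p|\le C_{I,p}\Lambda^p,\qquad|\zeta_RU_0|_N\le C_N\|U_0\|_{(N)}.\tag{21}$$

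### 4.3 The energy estimate

For $s\ge0$ define
$$w_s=\frac{\Lambda^{-3}}{\cosh(\log\Lambda-s)},\qquad\mathcal E_{N,s}=1+\sum_{|I|\le N}\int(SD^IU\cdot D^IU)\,w_s\,dy.$$
By (20), uniformly in $s$ and $R$,
$$\int w_s\le C,\qquad\Big|\int(D_j\varphi)\,w_s\Big|=\Big|\int\varphi\,\partial_j(\Lambda w_s)\Big|\le C\int|\varphi|\,w_s.\tag{22}$$

Fix a point $y_0$ and take $s=\log\Lambda(y_0)$. On a ball of radius $c\Lambda(y_0)$ about $y_0$, with $c$ small, we have $\Lambda\asymp\Lambda(y_0)$ and $w_s\asymp\Lambda(y_0)^{-3}$. Rescaling this ball and using $H^2\subset L^\infty$ gives
$$|U|_{N-2}^2\le Ce^{\|q\|_\infty}\sup_{s\ge0}\mathcal E_{N,s}.\tag{23}$$

**Lemma 6.** *For $N\ge6$,*
$$\|\partial_tq\|_\infty\le C_*(f+g),\qquad\frac d{dt}\mathcal E_{N,s}\le C_*(f+g)\,\mathcal E_{N,s},\tag{24}$$
*where $C_*$ depends only on $N$, the fixed parameters and an upper bound for $|U|_{\lfloor N/2\rfloor+1}$.*

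*Proof.* The first bound follows directly from the equation for $q$. For the second, put
$$X^2=1+\sum_{|I|\le N}|D^IU|^2,\qquad\mathcal D^2=\sum_{|I|\le N}\big(\eta f|DD^Ir|^2+g\omega^2|DD^Iv|^2\big).$$
For $|I|\le N$, the function $W=D^IU=(W_r,W_v)$ satisfies
$$\partial_tW+d\,\Pi W+fA_jD_jW=\big(\eta fD_jD_jW_r,\ g\omega^2e^{\nu q-r}\mathcal LW_v\big)+\mathcal R.\tag{25}$$

By Leibniz' rule, the commutator identity, (S1) and (21), the remainder $\mathcal R$ is a sum of terms of three types, with coefficients bounded by $C_*$:

- $f$ times a product of derivatives of $U$. The total order is at most $N+1$, and each factor has order at most $N$.
- $g\omega^2$ times a product of derivatives of $U$. The total order is at most $N+2$. Each derivative of $r$ has order at most $N$, and each derivative of $v$ has order at most $N+1$.
- $\eta f$ times a single derivative of $r$ of order at most $N+1$.

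Empty products are allowed. In each product, all factors except one of highest order have order at most $\lfloor N/2\rfloor+1$. Since $\eta,\omega\le1$, it follows that pointwise
$$|\mathcal R|\le C_*\big((f+g)X+(f+g)^{1/2}\mathcal D\big).$$

Multiply (25) by $2SWw_s$ and integrate. The damping term has a favourable sign, because $d\ge0$. By (S2), (22) and the bound for $\partial_tq$, the first-order term and the term containing $\partial_tS$ contribute at most $C_*(f+g)\int|W|^2w_s$.

Integrate the second-order terms by parts once, using (22). The principal contribution is
$$-2\int\Big(\eta f|DW_r|^2+g\omega^2e^{\nu q-r}\big[e^{-q}\big(\alpha|DW_z|^2+(\alpha+\beta)(D\cdot W_z)^2\big)+\kappa|DW_q|^2\big]\Big)w_s.$$
Here $\alpha+\beta\ge\alpha/3>0$. Since $|D\omega|\le C\omega$, the terms in which the derivative falls on a coefficient or on the weight are bounded by $C_*(f+g)^{1/2}\int\mathcal DXw_s$.

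Summing over $I$ gives, for some $c_*>0$ with the same dependence as $C_*$,
$$\frac d{dt}\mathcal E_{N,s}+c_*\int\mathcal D^2w_s\le C_*\int\big((f+g)X^2+(f+g)^{1/2}\mathcal DX\big)w_s.$$
By (22), $\int X^2w_s\le C_*\mathcal E_{N,s}$. Young's inequality now gives (24). ∎

### 4.4 Uniform bounds and passage to the limit

By (21) and (22), there is $\mathcal M\ge1$, depending only on the parameters and $\|U_0\|_{(6)}$, such that
$$\sup_s\mathcal E_{6,s}(0)\le\mathcal M,\qquad\|q(0)\|_\infty\le\mathcal M.$$
As long as both quantities are at most $2\mathcal M$, (23) bounds $|U|_4$. So Lemma 6 with $N=6$ holds with a constant $C_*=C_*(\mathcal M)$.

Choose $\tau_0=1/(2C_*)$. For $t<T$, (7) and Gronwall's inequality then give
$$\sup_s\mathcal E_{6,s}\le e^{1/2}\mathcal M<2\mathcal M,\qquad\|q\|_\infty\le\mathcal M+\tfrac12<2\mathcal M.$$
By continuity, these bounds hold at all times $t<T$ at which the approximate solution exists.

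For $N\ge7$ we have $\lfloor N/2\rfloor+1\le N-3$. By (23), the constant in Lemma 6 at level $N$ is therefore controlled by the energy at level $N-1$. Induction and Gronwall's inequality give
$$|U(t)|_N\le C_N\qquad\text{for all }N,\tag{26}$$
uniformly in $t<T$ and $R$. In particular, every approximate solution exists on all of $[0,T)$.

Through the equation, (26) also bounds all time derivatives on compact sets. By the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}([0,T)\times\mathbb R^3)$ as $R\to\infty$. The limit solves (18), has data $U_0$, and satisfies (26). On $\mathbb R^3$ the norms $|\cdot|_N$ and $\|\cdot\|_{(N)}$ are equivalent. This proves existence.

### 4.5 The remaining assertions

**Uniqueness.** Consider two solutions bounded in $\mathcal B$ on a compact time interval. Their difference $W$ satisfies (25) with $\eta=0$, with coefficients taken from the first solution, and with
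$$|\mathcal R|\le C\big((f+g)|W|+g\omega^2|DW_v|\big).$$
Repeat the calculation of Lemma 6 on $\mathbb R^3$ with the weight $w_0\asymp\Lambda^{-4}$. The boundary terms on $|y|=R$ are $O(R^{-1})$, so they vanish in the limit. We obtain
$$\frac d{dt}\int(SW\cdot W)\,w_0\le C(f+g)\int(SW\cdot W)\,w_0.$$
Since $W(0)=0$, we conclude that $W=0$.

**Entropy.** By (8),
$$\sigma=q-(\gamma-1)r+\big(k(\gamma-1)-2m\big)\log\langle y\rangle.$$
This proves assertion 2. It also shows that $|\sigma_0|\le C(1+\log\langle x\rangle)$ in all cases.

**Energy and isolation.** On compact time intervals, (6) and (8) show that $\theta$ and $\nabla u$ are bounded, and that
$$\rho=O(\langle x\rangle^{-k}),\qquad\theta^\nu=O(\langle x\rangle^{2-k}),\qquad|\mathbb Q(\nabla u)|+|\nabla\theta|=O(\langle x\rangle^{-1}).$$
Also $u=O(\langle x\rangle)$, and $u=O(1)$ if $H=0$. Under the hypotheses of assertion 3, the integrability conditions for a cloud follow. Condition (2) follows from $k>3$.

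The flux in the conservation law for the total energy is
$$\rho\big(\tfrac12|u|^2+(c_v+1)\theta\big)u-\theta^\nu\mathbb Q(\nabla u)u-\kappa\theta^\nu\nabla\theta.$$
It is $O(\langle x\rangle^{3-k})$ in general, and $O(\langle x\rangle^{1-k})$ if $H=0$. In both cases of assertion 3 it is $o(|x|^{-2})$, so the energy is conserved. ∎
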